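# Poisson–Lie Structures on Infinite Jet Groups in Several Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson–Lie structures on the group of formal diffeomorphisms of $(\mathbb R^n,0)$ are determined for every $n$. All of them are triangular, and they correspond bijectively to certain locally finite Lie algebras of vector fields with a symplectic cocycle. For $n=2$ the classical Yang–Baxter equation is solved completely, including its solutions of infinite rank. For $n=3$ a trigonometric solution of a different nature is constructed.

Fix $n\ge1$, and let $G$ be the group of formal maps $x(u)=(x^1(u),\dots,x^n(u))$ of $\mathbb R^n$ with $x(0)=0$ and $\det x'(0)\neq0$, under composition. The Taylor coefficients of $x$ are coordinates on $G$, and $C^\infty(G)$ consists of the smooth functions of finitely many of them.

A *Poisson–Lie structure* [2,7] is a Poisson bracket on $C^\infty(G)$, given by a bivector with coefficients in $C^\infty(G)$, for which multiplication is a Poisson map. It is encoded by the series $\Omega^{ij}(u,v;x)=\{x^i(u),x^j(v)\}$. The condition on multiplication reads
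$$\Omega(u,v;xy)=\Omega(y(u),y(v);x)+\bigl(x'(y(u))\otimes x'(y(v))\bigr)\,\Omega(u,v;y).\tag1$$

Can one find all such structures? The following is known.

(i) For $n=1$ they were classified by Kupershmidt and Stoyanov [7,14]. Each nonzero structure comes from a two-dimensional Lie algebra of vector fields. Ng and Taft [11] proved the corresponding result for Lie bialgebra structures on the Witt and Virasoro algebras.

(ii) For $n\ge2$ Stoyanov [15] studied the coboundary brackets (2) below. He showed that they are Poisson exactly when the left side of (3) is $G$-invariant. He also constructed a class of solutions and conjectured that it accounts for all coboundary structures.

(iii) Song and Su [13] proved that Lie bialgebras of generalized Witt type, with cobracket in the uncompleted tensor square, are triangular. Topological Lie bialgebra structures on $\mathfrak s[[t]]$, for $\mathfrak s$ simple and finite-dimensional, are classified in [1]. Neither result covers the Lie algebra of $G$.

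To our knowledge there has been no classification for any $n\ge2$. To state one, let $\mathfrak g=\prod_{d\ge0}\mathfrak g_d$ be the Lie algebra of formal vector fields vanishing at $0$, where $\mathfrak g_d$ has homogeneous coefficients of degree $d+1$. The ideals $\mathfrak g^N=\prod_{d\ge N}\mathfrak g_d$ define its topology. The Euler field $E=\sum u_i\partial_{u_i}$ acts on $\mathfrak g_d$ by $d$.

The completed tensor square $M=\mathfrak g\hat\otimes\mathfrak g$ consists of the series $\varphi(u,v)$ with values in $\mathbb R^n\otimes\mathbb R^n$ that vanish at $u=0$ and at $v=0$. We call $\varphi$ *skew* if $\varphi^{ij}(u,v)=-\varphi^{ji}(v,u)$, and we write $X\wedge Y=X\otimes Y-Y\otimes X$.

**Theorem 1.** *For every $n\ge1$, the Poisson–Lie structures on $G$ are exactly the brackets*
$$\Omega(u,v;x)=\bigl(x'(u)\otimes x'(v)\bigr)\varphi(u,v)-\varphi(x(u),x(v)),\tag2$$
*where $\varphi\in M$ is skew and satisfies the classical Yang–Baxter equation*
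$$\langle\varphi,\varphi\rangle^{ijk}:=\sum_l\Bigl[\varphi^{lj}(u,v)\,\partial_{u_l}\varphi^{ik}(u,w)-\varphi^{lk}(u,w)\,\partial_{u_l}\varphi^{ij}(u,v)\Bigr]+\text{c.p.}=0.\tag3$$
*The cyclic permutations act on the pairs $(i,u),(j,v),(k,w)$. The structure determines $\varphi$ uniquely.*

From now on a *solution* is a skew $\varphi\in M$ satisfying (3). For a subspace $A\subset\mathfrak g$, let $A'$ be the space of functionals on $A$ that vanish on some $A\cap\mathfrak g^N$. Call a skew form $\omega$ on $A$ *perfect* if $Y\mapsto\omega(\cdot,Y)$ is a bijection of $A$ onto $A'$. In finite dimension this means nondegenerate.

For $\xi\in\mathfrak g'$ put $\varphi^\sharp\xi=(\xi\otimes1)\varphi\in\mathfrak g$. The image of $\varphi^\sharp$ is the *carrier* of $\varphi$, and its dimension is the *rank* of $\varphi$.

**Theorem 2.** *For every $n$, the formulas $A=\operatorname{im}\varphi^\sharp$ and $\omega(X,\varphi^\sharp\eta)=\eta(X)$ give a bijection between the Poisson–Lie structures on $G$ and the pairs $(A,\omega)$ consisting of a subalgebra $A\subset\mathfrak g$ and a perfect $2$-cocycle on it.*

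*Every such $A$ is an increasing union of finite-dimensional subalgebras. Its ideal $A\cap\mathfrak g^1$ has codimension at most $n^2$, is locally nilpotent, and has derived length at most $n$.*

*Remark.* This recovers the classification of [7]. For $n=1$ commuting fields are proportional, so $\dim A\le2$. If $A\ne0$, it contains a field with linear part $u\partial_u$. After linearizing this field we get $A=\langle u\partial_u,u^{d+1}\partial_u\rangle$ and $\varphi=\lambda uv(v^d-u^d)$.

For $n=2$ all solutions can be listed. We give the list over $\mathbb C$; the real solutions are its members with real coefficients. Write $u=(s,t)$, and let $\mathfrak m$ be the maximal ideal of $R=\mathbb C[[s,t]]$.

**Theorem 3.** *Let $n=2$. The solutions are exactly the following tensors. In* (II)–(V) *the named fields are linearly independent elements of $\mathfrak g$, and the brackets not mentioned are zero.*

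**(I)** $\Phi(h(u),h(v))\,D(u)\otimes D(v)$, *where $\Phi$ is a skew formal series in two variables, $0\ne h\in\mathfrak m$, $D\in\mathfrak g$ and $Dh=0$.*

**(II)** $\sum_{i=1}^mP_i\wedge Q_i$.

**(III)** $X\wedge C+\sum_{i=1}^mP_i\wedge Q_i$, *with $m\ge0$, where*
$$[X,C]=a_0C,\qquad[X,P_i]=a_iP_i,\qquad[X,Q_i]=-a_iQ_i,$$
*and $a_0,\pm a_1,\dots,\pm a_m$ are distinct integers.*

**(IV$_r$)** $\chi_r+\sum_{r\le i<c}(-1)^ib_i\wedge b_{2c-i}$, *for $r\in\{0,1,2\}$. Here the fields $b_i$ are $b_0,\dots,b_{k-1}$, the number $k-r$ is positive and even, $c=(k-1+r)/2$, and*
$$\chi_0=H\wedge X,\qquad\chi_1=X\wedge b_0,\qquad\chi_2=c^{-1}H\wedge b_0+X\wedge b_1,$$
$$[X,b_i]=b_{i-1}\ \ (i\ge1),\qquad[H,X]=X,\qquad[H,b_i]=(c-i)b_i.$$
*The field $H$ is absent when $r=1$.*

**(V)** $H\wedge Z+P\wedge Q$, *where $[P,Q]=Z$, $[H,Z]=Z$, and $[H,P],[H,Q]\in\langle P,Q,Z\rangle$.*

**(VI)** *The image, under an injective homomorphism of its carrier into $\mathfrak g$, of one of the tensors*
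$$s\partial_s\wedge sE+t\partial_t\wedge tE+\gamma\,sE\wedge tE,$$
$$s\partial_s\wedge s^2E+t\partial_t\wedge t^2E+2s\partial_t\wedge stE+\gamma\,s^2E\wedge t^2E,\qquad\gamma\in\mathbb C.$$

**(VII)** *Up to a formal change of coordinates, one of the tensors*
$$E\wedge sE+s\partial_t\wedge tE+t\partial_t\wedge t\partial_s,$$
$$s\partial_s\wedge s^3E+t\partial_t\wedge t^3E+3s\partial_t\wedge s^2tE+3t\partial_s\wedge st^2E.$$

*All types occur, with all the stated values of the parameters. Every solution of infinite rank is of type* (I), *and if it is real then $\Phi,h,D$ can be taken real. Every solution with non-solvable carrier is of type* (VII).

*Remark.* As in [7, Theorem 1a], the solutions are parametrized by fields subject to commutation relations. We do not put these fields in normal form outside (VII), since doing so would include classifying plane curve singularities. Indeed, for $0\ne h\in\mathfrak m^2$ and $D=h_t\partial_s-h_s\partial_t$, the solution $D\wedge hD$ determines the ideal $(h)$. It is generated by those ratios of elements of the carrier that lie in $\mathfrak m$.

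We begin the proofs on the Lie algebra. It acts on $M$ by
$$X\cdot\psi=\tilde X(\psi)+\rho(X)\psi,\qquad\rho(X)=-X'(u)\otimes1-1\otimes X'(v),$$
where $\tilde X=(X(u),X(v))$ is a vector field in $2n$ variables.

**Theorem 4.** *The completed tensor square and cube of $\mathfrak g$ have no nonzero invariants. Every continuous $1$-cocycle $\alpha:\mathfrak g\to M$ is a coboundary.*

The proof solves the cocycle equation pointwise on a configuration space and then extends the solution. Kawazumi [5] used configuration spaces and Hartogs extension in a related way for vector fields on the line.

*Proof.* We may complexify. Let $W$ be the space of polynomial vector fields, and put $\mathfrak p=W\cap\mathfrak g$.

An invariant $\psi$ is killed by $E$, so it has degree $0$ and is polynomial. Evaluate it at distinct nonzero points. Choose $Z\in\mathfrak p$ vanishing at these points, with linear part $-1$ at the first and $0$ at the others. There $0=Z\cdot\psi=\psi$. Hence $\psi=0$.

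Write $M=\prod_{d\ge0}M_d$, where $M_d=\bigoplus_{i+j=d}\mathfrak g_i\otimes\mathfrak g_j$. After subtracting a coboundary we may assume $\alpha(E)\in M_0$. For $X\in\mathfrak g_d$ the cocycle identity gives $(E-d)\cdot\alpha(X)=X\cdot\alpha(E)\in M_d$, so $\alpha(X)\in M_d$. Thus $\alpha$ takes polynomial values on $\mathfrak p$.

*Step 1: a single point.* Let $U$ be the set of $z=(p,q)\in\mathbb C^n\times\mathbb C^n$ with $0,p,q$ distinct. Fix $z\in U$, and let $\mathfrak a\subset\mathbb C[u]$ be the ideal of $\{0,p,q\}$. On $\mathfrak aW$ the map $\beta(X)=\alpha(X)(z)$ is a cocycle for the representation $\rho_z(X)=\rho(X)(z)$.

This representation is zero on $\mathfrak a^2W$, so $\beta$ kills $[\mathfrak a^2W,\mathfrak a^2W]$. The identity
$$[f\partial_i,\,gu_i\partial_i]-[fu_i\partial_i,\,g\partial_i]=2fg\,\partial_i$$
shows that $\beta$ kills $\mathfrak a^4W$.

The algebra $\mathfrak aW/\mathfrak a^4W$ is the direct sum of three jet algebras, at $0$, $p$ and $q$. Let $Z$ have jet $-\sum(u_i-p_i)\partial_i$ at $p$ and zero jets at $0$ and $q$. Then $\rho_z(Z)=1$, and the eigenvalues of $\operatorname{ad}Z$ on the quotient are $0,-1,-2$.

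Put $\varphi(z)=\beta(Z)$. The cocycle $\beta_1=\beta-\rho_z(\cdot)\varphi(z)$ vanishes at $Z$, so $\beta_1\circ(1-\operatorname{ad}Z)=0$. Hence $\beta_1=0$, that is,
$$\alpha(X)(z)=\rho_z(X)\varphi(z)\qquad(X\in\mathfrak aW).\tag4$$

*Step 2: the open set $U$.* Let $\ell$ be a linear form. On the open set where $0,\ell(p),\ell(q)$ are distinct, put
$$Z_z=-\frac{\ell(u)\,\ell(u-q)^2}{\ell(p)\,\ell(p-q)^2}\sum_i(u_i-p_i)\partial_i.$$
Then $Z_z\in\mathfrak aW$ and $\rho_z(Z_z)=1$, so $\varphi(z)=\alpha(Z_z)(z)$ by (4). The field $Z_z$ has bounded degree and depends regularly on $z$. Therefore $\varphi$ is a regular function on $U$.

By (4), the cocycle $\alpha_1(X)=\alpha(X)-X\cdot\varphi$ on $\mathfrak p$ vanishes wherever $\tilde X$ does. The fields $\tilde X$ span every tangent space of $U$. Hence $\alpha_1(X)=\theta(\tilde X)$ for a regular vector-valued $1$-form $\theta$ on $U$.

Evaluate the cocycle identity for $Z=Z_z$ and $X$ at $z$. Since $\tilde Z(z)=0$, it becomes
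$$\theta_z([\tilde Z,\tilde X])=\alpha_1(X)(z)-\theta_z([\tilde X,\tilde Z]).$$
Thus $\alpha_1=0$, and $\alpha(X)=X\cdot\varphi$ on $U$ for all $X\in\mathfrak p$.

*Step 3: extension.* If $n\ge2$, the complement of $U$ has codimension at least $2$, so $\varphi$ is a polynomial.

Let $n=1$, and suppose that $\varphi$ has leading term $g(v)(u-v)^{-m}$ along the diagonal, with $m\ge1$. For $X=f\partial_u$ the coefficient of $(u-v)^{-m}$ in $X\cdot\varphi$ is $fg'-(m+2)f'g$. It vanishes for $f(u)=u$ and for $f(u)=u^2$, which forces $g=0$. So $\varphi$ is a Laurent polynomial.

In both cases, suppose that the part $\varphi_0\ne0$ of $\varphi$ of lowest degree in $u$ has degree at most $0$. A field $X\in\mathfrak p\cap\mathfrak g^1$ raises this degree when it acts on the first factor, and $\alpha(X)$ has only terms of positive degree in $u$. So $X$, acting on the second factor alone, kills $\varphi_0$. Choosing $X$ with a zero of linear part $-1$ at an arbitrary point $q\neq0$ gives $\varphi_0=0$, a contradiction.

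The same argument applies to $v$, so $\varphi\in M$. By continuity $\alpha(X)=X\cdot\varphi$ on all of $\mathfrak g$. ∎

*Proof of Theorem 1.* Put
$$\pi(x)=(x'(u)\otimes x'(v))^{-1}\Omega(u,v;x),\qquad y^*\psi=(y'(u)\otimes y'(v))^{-1}\psi(y(u),y(v)).$$
Then (1) says that $\pi(xy)=y^*\pi(x)+\pi(y)$, and (2) says that $\pi(x)=\varphi-x^*\varphi$. In particular (2) implies (1).

Conversely, assume (1). Then $\pi$ vanishes at the identity $e$, and $\alpha(X)=\frac d{d\varepsilon}\pi(u+\varepsilon X)|_{\varepsilon=0}$ is a $1$-cocycle. It is continuous because each coefficient of $\pi$ depends on finitely many coordinates. By Theorem 4, $\alpha(X)=-X\cdot\varphi$ for a unique $\varphi\in M$. The symmetric part of $\varphi$ is invariant, hence zero.

The group cocycle $\pi_0(x)=\pi(x)-\varphi+x^*\varphi$ has zero differential at $e$. Differentiating its cocycle identity in $x$ at $e$ shows that $d\pi_0=0$ everywhere. Differentiating in $y$ at $e$ then shows that every value $\pi_0(x)$ is $\mathfrak g$-invariant. Thus $\pi_0=0$ on both components of $G$, which is (2).

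The bracket (2) descends to each finite jet group. There it is the difference of the left- and right-invariant bivectors defined by the image of $\varphi$. Such a bivector is Poisson if and only if the image of $\langle\varphi,\varphi\rangle$ is $\operatorname{Ad}$-invariant [2]. So (2) is Poisson if and only if $\langle\varphi,\varphi\rangle$ is $G$-invariant. By Theorem 4 this means (3). ∎

The co-Jacobi identity for $X\mapsto X\cdot\varphi$ is likewise equivalent to the invariance of $\langle\varphi,\varphi\rangle$. This gives the following.

**Corollary.** *For every $n$, each continuous Lie bialgebra structure on $\mathfrak g$ is triangular and integrates to a unique Poisson–Lie structure on $G$.*

In finite rank, the passage from $\varphi$ to $(A,\omega)$ is the classical correspondence with quasi-Frobenius subalgebras [2,16]. The additional point in Theorem 2 is the control of $A$ in infinite rank. We use the theorem of Martelo and Ribón [9] (see also [8]) that a nilpotent Lie algebra of formal vector fields in $n$ variables has derived length at most $n$.

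*Proof of Theorem 2.* A skew $\varphi\in M$ is the same thing as a skew bilinear form $\varphi(\xi,\eta)=\eta(\varphi^\sharp\xi)$ on $\mathfrak g'$. The kernel of $\varphi^\sharp$ is the annihilator of $A$, and restriction maps $\mathfrak g'$ onto $A'$. So $\varphi^\sharp$ induces a bijection $A'\to A$, whose inverse is a perfect skew form $\omega$. Conversely, a perfect skew form on a subspace defines $\varphi$ by the same formulas.

Let $X,Y,Z$ be the images of $\xi,\eta,\zeta$ under $\varphi^\sharp$. Equation (3) says
$$\xi([Y,Z])+\eta([Z,X])+\zeta([X,Y])=0.\tag5$$
Since $\zeta$ is arbitrary, this is equivalent to
$$[X,Y]=\varphi^\sharp(\xi\circ\operatorname{ad}Y-\eta\circ\operatorname{ad}X).\tag6$$
By (6), the carrier of a solution is a subalgebra. For a subalgebra $A$, (5) is the cocycle identity for $\omega$. Together with Theorem 1 this proves the bijection.

If $\xi$ and $\eta$ vanish on the ideal $\mathfrak g^N$, so does the functional in (6). Hence
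$$A_N=\varphi^\sharp\bigl((\mathfrak g/\mathfrak g^N)^*\bigr)$$
is a finite-dimensional subalgebra, and $A=\bigcup A_N$.

The $j$-th term of the lower central series of $A_N\cap\mathfrak g^1$ lies in $A_N\cap\mathfrak g^j$, which is zero for large $j$. So each $A_N\cap\mathfrak g^1$ is nilpotent, and therefore has derived length at most $n$. This bound passes to the union. Finally, $\dim\mathfrak g/\mathfrak g^1=n^2$. ∎

We now take $n=2$ and work over $\mathbb C$. Let $F$ be the fraction field of $R$. Theorem 3 needs three lemmas. The first is a formal variant of classical facts on first integrals [10]. The other two are close to Lie's classification of algebras of planar vector fields (see [3,8]). We prove them because our fields are formal and singular at the origin.

**Lemma 1.** *Let $0\ne D\in\mathfrak g$ and $K=\{f\in F:Df=0\}$. Then one of the following holds.*

(a) *$K$ has transcendence degree at most $1$, and $KD\cap\mathfrak g$ is finite-dimensional.*

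(b) *$K=\mathbb C((h))$ and $K\cap R=\mathbb C[[h]]$ for some nonzero $h\in\mathfrak m$, and $KD\cap\mathfrak g=\mathbb C[[h]]D_0$ for some $D_0$.*

*Moreover, suppose that $X\in\mathfrak g$ preserves $K$ and has an eigenvalue $\lambda\neq0$ on $K$. Then all its eigenvalues on $K$ lie in $\mathbb Q\lambda$, and $Xf=1$ has no solution in $K$.*

*Proof.* If $K=\mathbb C$, then (a) holds. Suppose that $K$ contains $p/q$ with $p,q\in\mathfrak m$ coprime. Then $(p,q)$ is $\mathfrak m$-primary, and $R$ is finite over the power series ring $S=\mathbb C[[p,q]]$. On $S$, and hence on $F$, the derivation $D$ equals $Dp/p$ times the derivation $\varepsilon=p\partial_p+q\partial_q$.

Comparison of lowest homogeneous terms shows that a nonzero element of $\operatorname{Frac}S$ killed by $\varepsilon$ has order $0$. Subtracting the ratio of the lowest terms of its numerator and denominator, we see that it equals this ratio. So the constants of $\varepsilon$ in $\operatorname{Frac}S$ form $\mathbb C(p/q)$. Applying $\varepsilon$ to minimal polynomials shows that $K$ is algebraic over $\mathbb C(p/q)$.

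Extend the order valuation of $S$ to a valuation $\nu$ of $F$. It is trivial on $K$, nonnegative on $R$, and at least $j$ on $(p,q)^jR$. If $g$ is a nonzero coefficient of $D$, then $\nu$ is constant on $Kg\setminus0$. Hence $Kg\cap\mathfrak m^N=0$ for large $N$, and (a) follows.

In the remaining case $K\ne\mathbb C$, and $f$ or $1/f$ lies in $R$ for every nonzero $f\in K$. Choose a nonzero $h\in K\cap\mathfrak m$ of least order. It divides every element of $K\cap\mathfrak m$, so $K\cap R=\mathbb C[[h]]$ by successive division. Taking $D_0$ of least order in $KD\cap\mathfrak g$ gives (b).

Now let $Xg=\lambda g$ with $0\ne g\in K$. In case (a), for each nonzero $f\in K$ the monomials $g^if^j$ are linearly dependent. If $Xf=\mu f$, two of them have the same eigenvalue, so $\mu\in\mathbb Q\lambda$. If $Xf=1$, then $f$ is transcendental and the spaces $g^i\mathbb C[f]$ lie in different generalized eigenspaces, a contradiction.

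In case (b), $X$ acts on $K$ as $\xi(h)\,d/dh$ with $\xi\in h\mathbb C[[h]]$. An eigenvector $f$ has eigenvalue $\xi'(0)\operatorname{ord}_hf$. This proves the rationality and shows that $\xi'(0)\ne0$. Then $dh/\xi$ has a nonzero residue, so $Xf=1$ is impossible. ∎

The proof of the alternative (a), (b) is also valid over $\mathbb R$.

**Lemma 2.** *Let $A\subset\mathfrak g$ be nonzero, solvable and finite-dimensional. Let $D$ span a one-dimensional ideal of $A$, and let $K$ be as in Lemma 1. Then $A$ preserves $K$, the spaces $B=A\cap KD$ and $I=A\cap FD$ are ideals, and $B$ is abelian. Moreover:*

(a) *Either $I=B$, or $I=B\oplus\mathbb CY$, where $\operatorname{ad}Y$ is a projection of $A$ onto $B$.*

(b) *$\dim A/I\le2$. For every $X\in A\setminus I$, the eigenspaces of $\operatorname{ad}X$ in $B$ are lines.*

(c) *If $\dim A/I=2$, there are $H,X$ spanning $A$ modulo $I$, a basis $b_0,\dots,b_{k-1}$ of $B$, and $c\in\mathbb C$ such that, with $b_{-1}=0$,*
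$$[H,X]\in X+B,\qquad[X,b_i]=b_{i-1},\qquad[H,b_i]=(c-i)b_i.\tag7$$

*Proof.* The first assertions follow from $[A,D]\subset\mathbb CD$.

For $fD\in I$ we have $[D,fD]=(Df)D$, so $Df\in\mathbb C$. Thus $\dim I/B\le1$. Since $[A,A]$ commutes with $D$, we also get $[A,A]\cap I\subset B$. If $I\ne B$, take $Y=fD\in I$ with $Df=-1$. Then $\operatorname{ad}Y$ is the identity on $B$ and maps $A$ into $B$. This is (a).

For $X\in A\setminus I$, a function killed by both $X$ and $D$ is constant. Applying this to the ratio of two eigenvectors with the same eigenvalue proves the claim about eigenspaces.

Let $X$ span a one-dimensional ideal of $A/I$, and write $Z\in A$ as $fX+gD$ with $f,g\in F$. From $[D,Z]\in\mathbb CD$ we get $Df=0$. From $[X,Z]\in\mathbb CX+I$ we get $Xf\in\mathbb C$. If $Xf=0$, then $Z\in\mathbb CX+I$. So $\dim A/I\le2$, and in case of equality some $H$ satisfies $[H,X]\in X+I$.

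In that case replace $X$ by $[H,X]$. Then $[H,X]-X\in[A,A]\cap I\subset B$. By Lie's theorem $\operatorname{ad}X$ is nilpotent, so it is a single Jordan block on $B$. The operator $\operatorname{ad}H$ preserves the flag of kernels of its powers and has eigenvalues $c,c-1,\dots,c-k+1$ on the successive quotients. Taking for $b_{k-1}$ an eigenvector with the last eigenvalue gives (7). ∎

Let $S^d$ be the space of forms of degree $d$ in $s,t$. We identify $\mathfrak{gl}_2$ with $\mathfrak g_0$.

**Lemma 3.** *A finite-dimensional non-solvable subalgebra $A\subset\mathfrak g$ contains $\mathfrak{sl}_2$ after a formal change of coordinates. A finite-dimensional subalgebra containing $\mathfrak{sl}_2$ equals $\mathfrak l$ or $\mathfrak l\ltimes S^dE$, where $\mathfrak l$ is $\mathfrak{sl}_2$ or $\mathfrak{gl}_2$ and $d\ge1$.*

*Proof.* The ideal $N=A\cap\mathfrak g^1$ is nilpotent, so taking linear parts maps a Levi factor isomorphically onto $\mathfrak{sl}_2$. A semisimple algebra of formal fields vanishing at $0$ is formally linearizable [4]. This proves the first claim.

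As an $\mathfrak{sl}_2$-module, $\mathfrak g_d=S^dE\oplus\mathcal H_{d+2}$, where $\mathcal H_j\cong S^j$ consists of the Hamiltonian fields of the forms of degree $j$. The leading terms of elements of $N$ span a finite-dimensional graded subalgebra $\operatorname{gr}N$, which is a sum of some of these summands. We have
$$[\mathcal H_j,\mathcal H_j]=\mathcal H_{2j-2},\qquad[S^dE,S^{d'}E]=S^{d+d'}E\quad(d\ne d').$$
By finite-dimensionality, $\operatorname{gr}N$ contains no $\mathcal H_j$ with $j\ge3$ and at most one $S^dE$.

If $\operatorname{gr}N=S^dE$, then $N$ is a copy of $S^d$ inside $\mathfrak g^d$, and the only such copy is $S^dE$. If $A/N=\mathfrak{gl}_2$, complete reducibility gives a nonzero $\mathfrak{sl}_2$-invariant field in $A$. Such a field is a multiple of $E$. ∎

We also use three standard facts about a nondegenerate $2$-cocycle $\omega$ on a Lie algebra $A$. For $\theta\in A^*$ write $\omega_\theta(X,Y)=\theta([X,Y])$. The cocycle identity is
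$$\omega([Z,X],Y)+\omega(X,[Z,Y])=\omega(Z,[X,Y]).\tag8$$

(F1) The restriction of $\omega$ to an abelian ideal $B$ is $A$-invariant, by (8). Its radical embeds in $(A/B)^*$.

(F2) If $\dim A<\infty$ and $\operatorname{ad}Z$ is diagonalizable, then the components of $\omega$ of nonzero $Z$-weight are exact. This also follows from (8).

(F3) If $\dim A<\infty$, cohomologous nondegenerate cocycles are conjugate under inner automorphisms. This is Moser's argument. The nondegenerate cocycles in a class form a connected Zariski-open subset of a complex affine space, and by (8) every orbit in it is open.

*Proof of Theorem 3.*

*Step 1: the listed tensors are solutions.* In (I) the fields $h^iD$ commute, so (3) holds. In the other cases we check that $\omega$ is a cocycle. A tensor $\sum P_i\wedge Q_i$ with independent $P_i,Q_i$ corresponds to the form with $\omega(P_i,Q_i)=1$ and all other pairs of basis vectors orthogonal.

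On $\langle b_0,\dots,b_{k-1}\rangle$ define $\beta_r(b_i,b_{2c-i})=(-1)^i$ for $r\le i\le k-1$, with all other pairings zero. This form is skew and invariant under $X$ and $H$.

In (II), (III) and (IV$_1$), the form $\omega$ has an invariant restriction to an abelian ideal of codimension $1$. This is all that (8) requires.

In (IV$_0$) and (IV$_2$), extend $\beta_r$ by zero on $H,X$; this gives a cocycle. Then $\omega=\beta_r+\omega_\theta$, where $\theta$ is the coordinate of $X$ for $r=0$ and of $b_0$ for $r=2$.

In (V) the only nontrivial instance of (8) involves $H,P,Q$. It holds because $[H,Z]=Z$ forces $\operatorname{ad}H$ to have trace $1$ on $\langle P,Q,Z\rangle/\langle Z\rangle$.

In (VI) we have $\omega=\omega_\theta-\gamma\sigma$, where $\sigma$ is the wedge product of the coordinates of $s\partial_s$ and $t\partial_t$. These coordinates are characters of the carrier, so $\sigma$ is a cocycle. In (VII) we have $\omega=\omega_\theta$. Use the basis formed by the monomial linear fields and the fields $s^it^jE$. For the four tensors in order, the nonzero values of $\theta$ are
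$$\theta(sE)=\theta(tE)=1;\quad\theta(s^2E)=\theta(t^2E)=\tfrac12;\quad\theta(sE)=\theta(t\partial_s)=1;\quad\theta(s^3E)=\theta(t^3E)=\tfrac13.$$

*Step 2: all types occur.* For (I) take $h=s$ and $D=s\partial_t$. For (II) use a subspace of the abelian algebra $S^dE$. For (III) take $X=\frac12(s\partial_s-t\partial_t)$, which has eigenvalue $a$ on $s^{d+a}t^{d-a}E$, with $d$ large. For (IV) take
$$X=s\partial_t,\qquad b_i=\frac{s^{k-1-i}t^i}{i!}E,\qquad H=\frac c{k-1}E-t\partial_t.$$

In (V), subtracting an element of $\langle P,Q\rangle$ from $H$ makes $\langle P,Q\rangle$ invariant. So the Lie algebra is determined by the Jordan form of a $2\times2$ matrix of trace $1$. The diagonal forms are realized by
$$\langle s\partial_s+\lambda t\partial_t,\ s\partial_t,\ tE,\ sE\rangle,$$
and the Jordan block by
$$\langle\tfrac12s\partial_s+t^2E,\ s\partial_t,\ stE,\ s^2E\rangle.$$

It remains to show that every pair $(A,\omega)$ from Theorem 2 is on the list. In Steps 3–6, $A$ is nonzero and finite-dimensional, hence of even dimension.

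*Step 3: $A$ is not solvable.* We apply Lemma 3. The algebra $\mathfrak{sl}_2$ has odd dimension. Every cocycle on $\mathfrak{gl}_2$ is exact and so has $E$ in its radical. Thus $A=\mathfrak l\ltimes B$ with $B=S^dE$.

Suppose $\mathfrak l=\mathfrak{sl}_2$. Then $d$ is even, so $B$ has no nonzero invariant skew form. By (F1), $B$ is isotropic and $d=2$. Then $Z\mapsto\omega(Z,\cdot)|_B$ is a bijective $1$-cocycle $\mathfrak{sl}_2\to B^*$. By Whitehead's lemma it has the form $Z\mapsto Z\cdot\xi$. This is impossible, because $B^*$ is the adjoint module and every vector in it has a nonzero stabilizer.

So $\mathfrak l=\mathfrak{gl}_2$. The field $E$ acts on $B$ by $d\neq0$, so (F1) shows that $B$ is isotropic and $d+1\le4$. By parity $d=1$ or $3$. By (F2) and $H^2(\mathfrak{gl}_2)=0$, the form $\omega$ is exact. Now (F3) gives (VII), since inner automorphisms of $A$ are induced by formal flows.

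*Step 4: $A$ is solvable and $I=B$ in Lemma 2.* If $A=B$, we get (II).

Let $A=\mathbb CX\oplus B$, and put $T=\operatorname{ad}X|_B$. The radical of $\omega|_B$ is a $T$-invariant line $\mathbb CC$. The ratio of two eigenvectors of $T$ is an eigenvector of $X$ in $K$, whose eigenvalue is the difference of theirs.

Suppose $T$ is diagonalizable. Its eigenvalues are simple by Lemma 2(b), and by (F1) they have the form $a_0,\pm a_1,\dots,\pm a_m$. By Lemma 1 their differences are commensurable, so rescaling $X$ makes them integers. Normalize the eigenvectors $C,P_i,Q_i$, and add to $X$ an element of $B$ to make it orthogonal to all $P_i,Q_i$. This gives (III).

Suppose $T$ is not diagonalizable. The ratio of the first two vectors of a Jordan chain solves $Xf=1$ in $K$. By Lemmas 1 and 2, $T$ is a single Jordan block. Its trace on $B/\mathbb CC$ is zero, so it is nilpotent. Take a Jordan basis $b_0=C,b_1,\dots,b_{k-1}$.

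On $B/\mathbb CC$ we have $\omega=\beta_1(L\,\cdot,\cdot)$, where $L$ is invertible, commutes with $T$, and is self-adjoint for $\beta_1$. Hence $L$ is an even polynomial in $T$, and it has a square root of the same kind. Changing the Jordan basis by the inverse of this root gives $\omega|_B=\beta_1$. After correcting $X$ by an element of $B$,
$$\varphi=\kappa X\wedge b_0+\sum_{1\le i<k/2}(-1)^ib_i\wedge b_{k-i},\qquad\kappa\ne0.$$
The substitution $X\mapsto\tau X$, $b_i\mapsto\lambda\tau^{-i}b_i$ preserves the relations. It multiplies the two parts of $\varphi$ by $\lambda\tau$ and $\lambda^2\tau^{-k}$, and these factors can be prescribed independently. We obtain (IV$_1$).

Now let $\dim A/B=2$, with the relations (7). Then $k$ is even, and the radical of $\omega|_B$ has dimension $r\in\{0,2\}$. Being $X$-invariant, it is spanned by the $b_i$ with $i<r$. If $k=r=2$, then $\langle X,b_0,b_1\rangle$ is a Heisenberg ideal, and Step 6 applies.

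Let $k>r$. The trace of $H$ on $B$ modulo the radical is zero, so $c=(k-1+r)/2\notin\mathbb Z$. In particular $1$ is not an eigenvalue of $H$ on $B$, and we can correct $X$ by an element of $B$ so that $[H,X]=X$.

By $H$-invariance, $\omega|_B$ pairs $b_i$ only with $b_{2c-i}$. By $X$-invariance, consecutive pairings are opposite. After a common rescaling of the $b_i$ we therefore have $\omega|_B=\beta_r$. The weights of $H$ and $X$ are $0$ and $1$, and those of the $b_i$ are not integers. So $\beta_r$ is the whole weight-zero component of $\omega$, and (F2) and (F3) give (IV$_r$). This argument used only the abstract relations (7).

*Step 5: $A$ is solvable and $I\neq B$.* By Lemma 2(a), $A=\mathfrak c\ltimes B$ with $\mathfrak c=\ker\operatorname{ad}Y$. We take the elements $X,H$ of Lemma 2 in $\mathfrak c$. By (F1), $B$ is isotropic and $k=\dim B\le\dim\mathfrak c$. Also $k\equiv\dim\mathfrak c\pmod2$.

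If $\dim\mathfrak c=1$, we get (III) with $m=0$.

If $\dim\mathfrak c=2$, then $k=2$. When $X$ has distinct eigenvalues on $B$, the algebra $A$ is isomorphic to the first carrier in (VI). Otherwise $X$ is a Jordan block with some eigenvalue $\lambda$. Then $\mathbb C(X-\lambda Y)+B$ is a Heisenberg ideal, and Step 6 applies.

If $\dim\mathfrak c=3$, then $k=1$ or $3$, and $[H,X]=X$. Adding a multiple of $Y$ to $H$ changes $c$ arbitrarily, so $k$ determines $A$ up to isomorphism. We get the first carrier in (VI) for $k=1$ and the second for $k=3$.

On either carrier in (VI), the only $2$-forms of weight zero for both $s\partial_s$ and $t\partial_t$ are the multiples of $\sigma$. So (F2) and (F3) give (VI).

*Step 6: $A$ is four-dimensional, not nilpotent, and has a Heisenberg ideal $N$.* Let $\mathbb CZ$ be the centre of $N$, and take $H\notin N$. Write $[H,Z]=\tau Z$. Then $\tau$ is the trace of $H$ on $N/\mathbb CZ$. By (8), the functional $\ell=\omega(\cdot,Z)|_N$ satisfies $\ell\circ\operatorname{ad}H=-\tau\ell$.

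Suppose $\ell\ne0$. Then $H$ has eigenvalues $-\tau$ and $2\tau$ on $N/\mathbb CZ$, and $\tau\ne0$ because $A$ is not nilpotent. Let $P$ represent an eigenvector for $-\tau$. Then $\langle Z,P\rangle$ is an abelian ideal on which $\omega$ is nondegenerate. After rescaling $H$, the relations (7) hold for this ideal, with $X$ representing the other eigenvector. The last argument of Step 4 gives (IV$_0$) with $k=2$.

Suppose $\ell=0$. Then $\omega(H,Z)\neq0$. Choose a basis $P,Q$ of $N\cap H^\perp$ with $\omega(P,Q)=1$. Rescale $Z$ and $H$ so that $Z=[P,Q]$ and $\omega(H,Z)=1$. Then (8) gives $\tau=1$, and we have (V).

*Step 7: $A$ is infinite-dimensional.* Write $A=\bigcup A_N$ as in the proof of Theorem 2. If some $A_N$ were not solvable, Lemma 3 would force the chain to stabilize. So all $A_N$ are solvable.

Lemma 2 gives ideals $B_N=A_N\cap K_ND_N$ of codimension at most $3$ in $A_N$. If $\dim A_N\ge7$ and $N'\ge N$, then $B_{N'}\cap B_N\ne0$, so $K_{N'}D_{N'}=K_ND_N$. Hence $A$ has an abelian ideal $B=A\cap KD$ of codimension at most $3$, and $A$ preserves $K$.

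Since $B$ is infinite-dimensional, Lemma 1(b) applies. Take $D=D_0$. Each $Z\in A$ acts on $\mathbb C[[h]]D\cong\mathbb C[[h]]$ by an operator
$$L=\xi(h)\frac d{dh}+\mu(h),\qquad\xi(h)=Zh\in h\mathbb C[[h]],\quad\mu\in\mathbb C[[h]].$$
This operator is locally finite on $B$. By (F1) it preserves the form $\omega|_B$, whose radical is finite-dimensional.

If $\xi'(0)\ne0$, then $B$ is a direct sum of eigenlines with distinct eigenvalues of the form $j\xi'(0)+\mu(0)$, $j\ge0$. Only finitely many pairs of these sum to zero. The radical would then be infinite-dimensional, so $\xi'(0)=0$.

Now $L-\mu(0)$ raises the order in $h$, so it is locally nilpotent on $B$. If it is nonzero, its lowest homogeneous part is $h^m(a\,h\frac d{dh}+b)$ with $(a,b)\ne(0,0)$. It then maps $h^j\mathbb C[[h]]$ injectively into itself for large $j$. This forces $B\cap h^j\mathbb C[[h]]D=0$, contradicting $\dim B=\infty$.

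Thus $L$ is a scalar, and invariance of $\omega|_B\ne0$ gives $L=0$. From $Zh=0=Dh$ we get $Z\in FD$, and from $[Z,D]=0$ we get $Z\in KD$. Therefore $A=B\subset\mathbb C[[h]]D$.

Since $\varphi$ is skew and its carrier lies in this closed subspace, $\varphi=\sum\Phi_{ij}\,h^iD\otimes h^jD$ with $\Phi_{ij}=-\Phi_{ji}$. This is (I). If $\varphi$ is real, apply Lemma 1 over $\mathbb R$ to a nonzero element of the real carrier to obtain real $h$, $D$ and $\Phi$. ∎

Thus solutions of infinite rank do not exist on the line and have abelian carriers in the plane. Our last result shows that this fails in three variables, even up to finite codimension.

Use coordinates $(s,t,z)$ and put $P=z\partial_s$, $Q=s\partial_t$, $Z=[P,Q]=z\partial_t$. Let $z_i$ be the coordinate $z$ in the $i$-th tensor factor. Put $a_{ij}=\cot(z_j-z_i-\pi/3)$, expanded at the origin.

**Theorem 5.** *The tensor*
$$\varphi=a_{12}\,(P\otimes Z-Z\otimes Q)+a_{21}\,(Q\otimes Z-Z\otimes P)$$
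*defines a Poisson–Lie structure on $G$ for $n=3$. Its carrier has no abelian subalgebra of finite codimension.*

*Proof.* The tensor is skew. The fields $P,Q,Z$ kill $z$, and $Z$ commutes with $P$ and $Q$. Hence
$$\langle\varphi,\varphi\rangle=\bigl[(a_{12}a_{31}+a_{23}a_{12}+a_{31}a_{23})-(a_{21}a_{13}+a_{32}a_{21}+a_{13}a_{32})\bigr]\,Z\otimes Z\otimes Z.$$
In each parenthesis the three arguments of the cotangent sum to $-\pi$. By the addition formula each parenthesis equals $1$, so (3) holds.

Contract the second factor with functionals that kill $\mathbb R[[z]]P+\mathbb R[[z]]Q$. This shows that, for every polynomial $p$, the carrier contains $f_pP+g_pQ$, where
$$f_p=-p(\partial_z)\cot(z+\pi/3),\qquad g_p=p(\partial_z)\cot(z-\pi/3).$$
Two nonzero fields of this form commute only if their ratios $f_p/g_p$ agree. As a meromorphic function, this ratio has a pole of order greater than $\deg p$ at $z=-\pi/3$. A subspace of finite codimension in the carrier contains such fields with $\deg p$ arbitrarily large, so it is not abelian. ∎

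For $n\ge3$ we have the description in Theorems 1 and 2, but no list like that of Theorem 3. By Ado's theorem, every finite-dimensional quasi-Frobenius Lie algebra is a carrier inside $\mathfrak g_0=\mathfrak{gl}_n$ for large $n$. A list valid for all $n$ would therefore have to contain all these algebras.
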